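# Extensive spatio-temporal chaos from three-wave interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In pattern-forming systems with two comparable length scales, three-wave interactions are thought to produce spatio-temporal chaos when their quadratic coefficients have opposite signs, and steady patterns when the signs agree. The evidence has been heuristic and numerical. We prove that the model equation on which this criterion was tested has spatio-temporal chaos, in the strong sense that its topological entropy is at least proportional to the area of the domain. This holds on open sets of parameters, arbitrarily close to onset and to any wavenumber ratio between ½ and 1, and in the case where the criterion predicts steady patterns. The chaos is carried by localized spots made of two full circles of waves. An imbalance between the two types of three-wave interaction makes the forces between spots non-reciprocal, and the imbalance can be arbitrarily small.

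---

Systems that are unstable, or nearly so, at two wavenumbers $1$ and $q$ display superlattice patterns, quasipatterns and spatio-temporal chaos (STC), notably in the Faraday wave experiment [1]. For $\frac12<q<1$ there are two mixed three-wave interactions (3WIs). Two waves of wavenumber $1$ couple to one of wavenumber $q$, with quadratic coefficients $Q_{zz}$ and $Q_{zw}$. Two waves of wavenumber $q$ couple to one of wavenumber $1$, with coefficients $Q_{ww}$ and $Q_{wz}$. Extrapolating from a single triad [2], Rucklidge, Silber and Skeldon [3] proposed that STC is favored when $Q_{zz}Q_{zw}$ and $Q_{ww}Q_{wz}$ are negative, and that patterns are steady when both are positive. They supported this with simulations of a model partial differential equation (PDE). Later simulations extended the criterion to reaction–diffusion systems [4] and refined it for $q<\frac12$ [5]. To our knowledge, even the existence of STC in the model has not been proved. The closest proofs we know are one-dimensional: they treat a Swift–Hohenberg equation forced periodically in space and time [6], and a Ginzburg–Landau equation with broken phase symmetry [7].

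In this paper we prove that the model of [3] has STC, and that negative products are not needed for it. The model is
$$
\partial_tU=\mathcal LU+N(U),\qquad N(U)=Q_1U^2+Q_2U\nabla^2U+Q_3|\nabla U|^2-U^3. \tag{1}
$$
The symbol $\sigma(k)$ of $\mathcal L$ is the quartic in $k^2$ with $\sigma(0)=\sigma_0$, $\sigma(1)=\mu$, $\sigma(q)=\nu$ and $\sigma'(1)=\sigma'(q)=0$. Waves of wavenumbers $c'$ and $c''$ drive a wave of wavenumber $c$ with coefficient
$$
Q(c',c'';c)=2Q_1-Q_2(c'^2+c''^2)-Q_3(c^2-c'^2-c''^2).
$$
Thus $Q_{zz}=Q(1,1;q)$, $Q_{zw}=Q(1,q;1)$, $Q_{ww}=Q(q,q;1)$ and $Q_{wz}=Q(1,q;q)$. The hexagonal coefficients are $Q_{zh}=Q(1,1;1)$ and $Q_{wh}=Q(q,q;q)$. The combination that will matter is
$$
Q_{zz}Q_{ww}-Q_{zw}Q_{wz}=(1-q^2)^2(2Q_3-Q_2)(Q_2-Q_3). \tag{2}
$$
When $Q_2=2Q_3$, equation (1) is a gradient flow and has no chaos.

**Theorem.** *Fix $\frac12<q<1$, $\sigma_0<0$ and $Q_3\ne0$, and consider the point $\mu=\nu=0$, $Q_2=2Q_3$, $2Q_1=(2+q^2)Q_3$. Every neighborhood of this point in the space of all seven parameters contains a non-empty open set on which*
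$$
\mu,\nu<0,\qquad Q_{zz}Q_{zw}>0,\qquad Q_{ww}Q_{wz}>0,
$$
*and on which there are $h,\delta_0,C>0$ with the following property. For all $L,t\ge C$, equation (1) has at least $\exp(hL^2t)$ solutions of period $L$ in both directions, bounded by $C$ with three derivatives for all positive time, any two of which differ by at least $\delta_0$ somewhere during $[0,t]$.*

So the topological entropy on a periodic square is at least $hL^2$, and the space-time entropy on the plane is positive.

We first construct two types of spot and compute the forces between them. We then assemble seven spots into a cell with chaotic dynamics. Finally we fill the domain with cells, using part of the freedom in each chaotic motion to stop its cell from drifting. The spots are two-wavenumber relatives of those of [8]. Reduction to the motion of spots follows [6,9], and circling clusters of spots are known in optics [10]. The symbolic dynamics uses the anti-integrable limit [11], and the steering is in the spirit of blenders [12]. No step relies on computation.

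We take $\sigma=-P$, where
$$
P(k)=\big[(k^2-1+\kappa^2)^2+4\kappa^2\big]\big[(k^2-q^2+\kappa^2)^2+4q^2\kappa^2\big]
$$
and $\kappa>0$ is small. For $c\in\{1,q\}$, $P$ vanishes at $k_c=c+i\kappa$, and near $k=c$ it is approximately $D_c[(k-c)^2+\kappa^2]$, with $D_c=4c^2(1-q^2)^2$. The two maxima of $-P$ are negative, of size $O(\kappa^2)$, and within $O(\kappa^2)$ of $1$ and $q$. Rescaling space, time and $U$ therefore gives (1), with the prescribed $\sigma_0$ and with $\mu,\nu\to0^-$ as $\kappa\to0$.

As $\kappa\to0$, a spot will be proportional to $\kappa[zJ_0(r)+wJ_0(qr)]$, where
$$
z=\frac{Q_{zh}z^2}{2\Delta_0}+\frac{Q_{zw}zw}{\Delta_1}+\frac{Q_{ww}w^2}{2\Delta_2},\qquad
qw=\frac{Q_{zz}z^2}{2\Delta_1}+\frac{Q_{wz}zw}{\Delta_2}+\frac{Q_{wh}w^2}{2\Delta_3}. \tag{3}
$$
Here $\Delta_j$ is the area of the triangle with $j$ sides of length $q$ and $3-j$ of length $1$. Put $\alpha=\arccos(q/2)$ and $\beta=\arccos(1/2q)$. Perturbations proportional to $e^{in\theta}$ will be governed by $\mathcal D_n=\det[\mathrm{diag}(1,q)-M]$, where
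$$
\begin{aligned}
M_{11}&=\frac{Q_{zh}z}{\Delta_0}\cos\frac{n\pi}3+\frac{Q_{zw}w}{\Delta_1}\cos n(\pi-2\alpha),&
M_{12}&=\frac{Q_{zw}z}{\Delta_1}\cos n\alpha+\frac{Q_{ww}w}{\Delta_2}\cos n\beta,\\
M_{22}&=\frac{Q_{wh}w}{\Delta_3}\cos\frac{n\pi}3+\frac{Q_{wz}z}{\Delta_2}\cos n(\pi-2\beta),&
M_{21}&=\frac{Q_{zz}z}{\Delta_1}\cos n\alpha+\frac{Q_{wz}w}{\Delta_2}\cos n\beta.
\end{aligned} \tag{4}
$$
For $n=1$, the matrix $\mathrm{diag}(1,q)-M$ annihilates the translation mode $(z,qw)$.

**Lemma 1.** *Arbitrarily close to the values in the theorem there are an irrational $q$ and coefficients $Q^*$, with $Q_2=2Q_3$ and $Q_{zz}=Q_{zw}\neq0$, for which the following holds. For all but countably many small $\kappa$, and all $Q$ close enough to $Q^*$, equation (1) has two radial steady solutions $\phi_a,\phi_b$, which decay with their derivatives like $O(e^{-0.99\kappa r})$. The linearization about each has no spectrum on the imaginary axis, except for a semisimple double zero due to translations.*

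*Proof.* We begin with (3) for $Q_2=2Q_3$, when $Q_{zz}=Q_{zw}$ and $Q_{ww}=Q_{wz}$. Write
$$(a_0,a_1,a_2,a_3)=(Q_{zh}/\Delta_0,\;Q_{zz}/\Delta_1,\;Q_{ww}/\Delta_2,\;Q_{wh}/\Delta_3).$$
At the point in the theorem this vector is $(1-q^2)Q_3(-1/\Delta_0,\,0,\,1/\Delta_2,\,2/\Delta_3)$. A non-zero ratio $t=w/z$ then satisfies
$$q(a_0+a_2t^2)=2a_2+a_3t,$$
which has simple roots of opposite sign because $a_0a_2<0$. Each root gives a solution with $z=2/(a_0+a_2t^2)$. The denominator could vanish only if $27q^8=(4q^2-1)^3$, whereas
$$27q^8-(4q^2-1)^3=(1-q^2)^2(27q^4-10q^2+1)>0.$$
So for every $q\in(\frac12,1)$ there are two non-proportional solutions with $zw\neq0$ and $\mathcal D_0\ne0$. They continue analytically to a connected neighborhood of this curve in the $(q,Q_1)$ plane.

To see that $\mathcal D_n\not\equiv0$ for $n\ge2$, let $q\to\frac12$. Then $a_2\to\infty$, $a_2z\to\frac12$ and $a_2w\to\pm1$, uniformly for $a_1$ near zero. Both $q-\frac12$ and $\beta^2$ are $O(a_2^{-2})$. For even $n$, $\mathcal D_n\to-1$. For odd $n$ we use two consequences of (3),
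$$a_2z=\tfrac12-\tfrac18a_1w-\tfrac12a_3w+O(a_2^{-2}),\qquad a_2^2w^2=2a_2z(1-\tfrac12a_0z-a_1w),$$
to obtain
$$
\mathcal D_n=\Big(\tfrac12-\cos\tfrac{n\pi}3\Big)(a_0z+a_3w)+2a_1w\big(\cos n\alpha-\tfrac14\big)^2+O(a_2^{-2}).
$$
In the limit $2\cos\alpha=\frac12$, which is not an algebraic integer. So $\alpha/\pi$ is irrational, and $\cos n\alpha\neq\frac14$ for $n\geq3$. If $\cos\frac{n\pi}3=\frac12$, the leading term is non-zero for $a_1\ne0$. Otherwise it is non-zero at $a_1=0$, where $a_3=-8a_0$. By Baire's theorem we can choose $q$ irrational and $a_1\neq0$ so that $\mathcal D_n\ne0$ for both solutions and all $n\ne\pm1$. For $n=1$ we have $M_{12}\ne0$ near the curve, so the matrix has rank one.

Next we justify (3) and (4). Write the Fourier transform of a steady state as $\hat U=\kappa^2f/P$, so that (1) becomes $f=\mathcal N(f):=\kappa^{-2}\widehat{N(U)}$. Let $d(\mathbf k)$ be the distance to the two circles. Let $\mathcal S$ be a pair of fixed annuli around them, so thin that any three wavenumbers in $\mathcal S$ form a non-degenerate triangle. For $f$ analytic in the tube $|\mathrm{Im}\,\mathbf k|<2\kappa/3$, set
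$$
\|f\|=\sup_{|\mathbf y|<2\kappa/3}\Big[\sup_{\mathcal S}\,(1+d/\kappa)^{-1/4}|f(\mathbf k+i\mathbf y)|+\kappa^{1/4}\|f(\cdot+i\mathbf y)\|_{L^2}\Big].
$$
If $\|f\|\le1$, each shift of $\hat U$ has a part on $\mathcal S$ bounded by a multiple of $H=(1+d/\kappa)^{-7/4}1_{\mathcal S}$. The remaining part is $O(\kappa^{7/4})$ in $L^2$, even with the weight $(1+|\mathbf k|)^8$.

We have $\|H\|_1=O(\kappa)$ and $\|H\|_2=O(\kappa^{1/2})$. Since the circles intersect transversally, $H*H=O(\kappa^2)$ on $\mathcal S$. The inverse transform of $H$ is $O(\kappa(1+r)^{-1/2})$, and splitting the integral of its fourth power at $r=1/\kappa$ gives $\|H*H\|_2=O(\kappa^2|\log\kappa|^{1/2})$.

Now share a shift equally among the factors of each product and apply Young's inequality. Throughout the wider tube $|\mathbf y|<4\kappa/3$, $\mathcal N(f)$ is $O(1)$ on $\mathcal S$ and $O(|\log\kappa|^{1/2})$ in $L^2$. On $\mathcal S$, everything except the quadratic interaction of the parts on $\mathcal S$ is $O(\kappa^{1/4})$. The same bounds hold for the multilinear forms that make up $\mathcal N$.

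For $f=f(|\mathbf k|)e^{in\theta}$, let $Z_c(f)=\kappa\int f(k)P(k)^{-1}dk$, integrated across the annulus at $c$. In a convolution, use the lengths of the two wavevectors as integration variables. The Jacobian is $c'c''/2\Delta$ at each of the two intersection points, where $\Delta$ is the area of the triangle with sides $c',c'',c$. Since $H$ concentrates on the circles, the bilinear form applied to a radial $f$ and to an $f'$ of angular number $n$ equals
$$
e^{in\theta}\sum_{c',c''}Q(c',c'';c)\,\frac{c'c''\cos n\vartheta}{2\Delta}\,Z_{c'}(f)Z_{c''}(f')+o(1) \tag{5}
$$
at real $\mathbf k$ with $|\mathbf k|=c+O(\kappa)$. Here $\vartheta$ is the angle between the sides $c''$ and $c$. Vitali's theorem in the variable $(|\mathbf k|-c)/\kappa$ extends (5) to the interior of the wider tube. Values elsewhere contribute $o(1)$ to the norm, because of its weights.

Hence, for fixed $n$ and up to $o(1)$ in norm, the form has rank at most two. Its value may be replaced by a combination of two fixed, rapidly decaying entire functions, chosen to match (5) on the circles. For such functions $Z_c\to\pi f(c)/D_c$. With $(z,w)=\pi(Z_1,qZ_q)/D_1$, the limit of $f=\mathcal N(f)$ is (3), and the limit of its linearization is given by (4).

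It follows that $I-D\mathcal N$ has a uniformly bounded inverse in sector $n$ when $\mathcal D_n\ne0$ and $\kappa$ is small. Taking $n=0$, the contraction principle gives two real solutions for all $\kappa<\kappa_0$ and all $Q$ in a fixed ball around $Q^*$. For each,
$$(f(k_1),f(k_q))\to\text{const}\cdot(z,qw). \tag{6}$$
The kernel $\mathcal G$ of $1/P$ decays like $e^{-\kappa r}$, so bootstrapping in $U=\mathcal G*N(U)$ gives the stated decay. The same applies to null functions of the linearization and of its adjoint. By the implicit function theorem the spots are analytic in $\kappa$ and $Q$.

Let $Q=Q^*$. In each sector $n\ne\pm1$ there is no null function for sufficiently small $\kappa$. By the analytic Fredholm theorem there is then none outside a discrete subset of $(0,\kappa_0)$. For $n=\pm1$ the rank is one, so only translations occur. We discard the countably many exceptional $\kappa$. The linearization is self-adjoint with negative essential spectrum, so the spectral claim holds at $Q^*$, and it persists for nearby $Q$. ∎

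We now turn to the forces. Let $\psi_a$ be the vector of adjoint null functions, normalized by $\langle\psi_a^i,\partial_j\phi_a\rangle=\delta_{ij}$. The velocity induced on a spot of type $a$ at $\mathbf x_a$ by a spot of type $b$ at $\mathbf x_b$ is defined to be
$$
-\langle\psi_a,N'(\phi_a)\phi_b(\cdot+\mathbf x_a-\mathbf x_b)\rangle=F_{ab}(r)\,\frac{\mathbf x_a-\mathbf x_b}{r},\qquad r=|\mathbf x_a-\mathbf x_b|.
$$
Other pairs of types are treated in the same way.

**Lemma 2.** *There are vectors $C_{ab}\in\mathbb C^2$ such that*
$$
F_{ab}(r)=r^{-1/2}\Big[\mathrm{Re}\sum_{c=1,q}C_{ab,c}\,e^{ik_cr}+O(e^{-\kappa r}/r)\Big], \tag{7}
$$
*and (7) may be differentiated. Let $\kappa$ be small. At $Q^*$ we have $C_{aa}\ne0$, $C_{ab}=m_aS$ and $C_{ba}=m_bS$, with $m_a,m_b>0$ and $S\ne0$. For a dense set of $Q$ near $Q^*$, the vectors $C_{ab}$ and $C_{ba}$ are linearly independent.*

*Proof.* Write $\phi_b=\mathcal G*f_b$, with $f_b=N(\phi_b)$, and $N'(\phi_a)^*\psi_a=\nabla f_a^\dagger$. Both $f_b$ and $f^\dagger_a$ are radial and $O(e^{-1.9\kappa r})$. By partial fractions, $\mathcal G$ is the real part of a combination of the Hankel functions $H_0^{(1)}(k_cr)$, with non-zero coefficients. By Graf's addition theorem, convolution with either radial function multiplies $H_0^{(1)}(k_cr)$ by its Fourier transform at $k_c$, up to $O(e^{-3\kappa r/2})$. This gives (7), with
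$$C_{ab,c}=\Gamma_c\,\hat f_a^\dagger(k_c)\hat f_b(k_c),$$
where $\Gamma_c\neq0$ does not depend on the types.

At $Q^*$ we have $\psi_a=m_a\nabla\phi_a$ with $m_a=\|\partial_x\phi_a\|^{-2}$, so $f_a^\dagger=m_af_a$. Together with (6), this proves the claims at $Q^*$.

For general $Q$, the adjoint problem with $n=1$ obeys the estimates of Lemma 1 with $M$ transposed. The left null vector of $\mathrm{diag}(1,q)-M$ is $(M_{21}z,M_{12}qw)$. Apart from non-zero normalizing factors, $\det(C_{ab},C_{ba})$ therefore tends, as $\kappa\to0$, to
$$
M_{21}^aM_{12}^b-M_{12}^aM_{21}^b=\frac{\cos\alpha\cos\beta}{\Delta_1\Delta_2}\,(z_aw_b-w_az_b)\,(Q_{zz}Q_{ww}-Q_{zw}Q_{wz}). \tag{8}
$$
Fix one $Q$ in the ball around $Q^*$ at which (2) is non-zero. For small $\kappa$ the determinant is non-zero there. Up to normalization of $\psi_a$ and $\psi_b$ it is analytic in $Q$ throughout the ball, so it is non-zero on a dense set. ∎

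From now on $q$ and $\kappa$ are fixed as in Lemmas 1 and 2.

**Lemma 3.** *Place any number of spots on a periodic square, at mutual distances (images included) at least $R$. For large $R$ there is a vector field $E$ such that every solution of*
$$
\dot{\mathbf x}_i=\sum_{j\ne i}F_{ij}(r_{ij})\frac{\mathbf x_i-\mathbf x_j}{r_{ij}}+E_i \tag{9}
$$
*that keeps this separation yields a solution $U=\sum_i\phi_i(\cdot-\mathbf x_i)+O(e^{-0.8\kappa R})$ of (1), the error being measured in $C^3$. In the maximum norm, $E$ and its Lipschitz constant are $O(e^{-1.1\kappa R})$. The constants are independent of the period and of the number of spots, and are locally uniform in the parameters.*

*Proof.* Write $U=\sum_iU_i$, where $U_i=(\phi_i+v_i)(\cdot-\mathbf x_i)$ is defined on the plane and $\langle\psi_i,v_i\rangle=0$. With $r_i$ the distance from $\mathbf x_i$, require
$$
\partial_tU_i=\mathcal LU_i+N(U_i)+I_i,\qquad I_i=p_i\Big[N(U)-\sum_jN(U_j)\Big],\qquad p_i=\frac{e^{-2\kappa r_i}}{\sum_je^{-2\kappa r_j}}.
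$$
These equations sum to (1). In the frame of spot $i$,
$$\partial_tv_i=\mathcal A_iv_i+\big[\dot{\mathbf x}_i\cdot\nabla(\phi_i+v_i)+N_2(v_i)+I_i\big].$$
Here $\mathcal A_i$ is the linearization, and $N_2$ collects the terms of degree at least two in $v_i$. Orthogonality of the bracket to $\psi_i$ determines $\dot{\mathbf x}_i$.

Measure the bracket, and $v_i$ with three derivatives, in the supremum norm with weight $e^{\kappa r_i/3}$, maximized over $i$. Since $\mathrm{Re}\,P(\mathbf k+i\mathbf y)>0$ for $|\mathbf y|\le\kappa/3$, the weight creates no spectrum in the closed right half-plane. So $\mathcal A_i$ is sectorial, and hyperbolic on $\langle\psi_i,v_i\rangle=0$.

Every term of $I_i$ has factors from two different spots, and $r_j+r_k\ge R$ for $j\neq k$. Also $p_ie^{\kappa r_i/3}\le e^{\kappa\min_jr_j/3}$. For $\|v\|\le e^{-0.7\kappa R}$, it follows that $I$ and its Lipschitz constant in the positions are $O(e^{-0.8\kappa R})$. Its Lipschitz constant in $v$ is $O(e^{-0.3\kappa R})$. The third derivative of $v$ pays for differentiating the shifts.

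Cut off the bracket and the velocities outside this ball and at separations below $R$. The invariant manifold theorem for a hyperbolic sectorial operator with small Lipschitz nonlinearities [13] gives an invariant graph of $v$ over the positions. Its size and Lipschitz constant are bounded by a multiple of the size of the bracket and of its Lipschitz constant in the positions. Both are therefore $O(e^{-0.8\kappa R})$.

At $v=0$, compare $\langle\psi_i,I_i\rangle$ with $\sum_{j\ne i}\langle\psi_i,N'(\phi_i)\phi_j\rangle$. The difference consists of terms involving three distinct spots, terms quadratic in a neighbor, and terms containing $1-p_i$. In each case the decay exponents add to at least $0.99\kappa\cdot 3R/2$. The terms containing $v$ are $O(e^{-0.3\kappa R}\|v\|+\|v\|^2)$. The Lipschitz constants obey the same bounds. ∎

To build a cell, let $Q\to Q^*$ through the dense set of Lemma 2, and write
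$$C_{ab}=m_aS,\qquad C_{ba}=m_b(S+\eta G).$$
Here $G$ is a unit vector orthogonal to $S$ in $\mathbb C^2=\mathbb R^4$, and $\eta>0$ measures the non-reciprocity. Along a subsequence, $\eta\to0$ while $S$, $G$ and $m_b$ converge.

Measure time in units of $R^{1/2}e^{\kappa R}$, and let $R\to\infty$ with $(R,qR)\to(\theta_1,\theta_q)$ modulo $2\pi$. At distance $R+\ell$, the forces $F_{ab}$ and $F_{ba}$ tend to $m_as(\ell)$ and $m_b[s(\ell)+\eta g(\ell)]$, where
$$s(\ell)=\mathrm{Re}\sum_cS_ce^{i\theta_c+ik_c\ell},\qquad g(\ell)=\mathrm{Re}\sum_cG_ce^{i\theta_c+ik_c\ell}.$$

We need one fact about these functions, valid whenever $S$ and $G$ are independent over $\mathbb R$.

(Z) *There are $L_0$ and $C$ such that, for any phases, every interval of length $L_0$ contains two zeros of $s$ at which $|s'|,|g|\ge e^{-\kappa\ell}/C$. The signs of $s'$ at these zeros are opposite, and so are those of $g$.*

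To prove this, shift the phases so that $s(0)=S_1\cos\theta_1+S_q\cos\theta_q$ with $S$ real. Its zero set on the torus contains $(\pm\frac\pi2,\pm\frac\pi2)$, as well as points where the cosines are not both zero. If $g(0)$ vanished on this set, $G$ would be a real multiple of $S$. The set has no isolated points, and $s'(0)$ vanishes at only finitely many of its points, since $q\ne1$. So it contains a point with $s'(0)g(0)\ne0$. Adding $(\pi,\pi)$ reverses both signs. Because $q$ is irrational, the line $(\theta_1+\ell,\theta_q+q\ell)$ passes close to both points in every sufficiently long interval. This proves (Z), uniformly for nearby $S$ and $G$.

Five constants will be chosen in the following order, each extreme relative to its predecessors: $\delta$ small, $\gamma$ small, $\Lambda$ large, $\eta$ small and $R$ large. The constants in $C$, $\asymp$, $O(\gamma)$ and $O(\delta)$ do not depend on any of them. Order symbols involving $R$, and $o(1)$, refer to $R\to\infty$ with the other four fixed. We identify the plane with $\mathbb C$.

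The moving part of a cell, which we call the *swimmer*, has a spot of type $b$ at the origin and four of type $a$ near $Re^{ij\pi/3}$, $j=0,1,2,3$. These form three triangles, with four spokes and three rim bonds. All other pairs are about $\sqrt3R$ or more apart, and we absorb their forces into $E$.

Using (Z), give each bond a length $R+\ell$ at a zero of its force with negative slope. For the rim, apply (Z) to $C_{aa}$ and any independent vector. Give the two slanted spokes the same length, with $g=g_0\ne0$. Give the two horizontal spokes larger lengths, with values $g_1,g_2$ such that $2|g_2|\le|g_1|\ll|g_0|$.

For $\eta=0$ and $R=\infty$, the vector of bond velocities is a positive definite matrix times the vector of bond forces, because the seven lengths are independent. The chosen lengths are therefore a hyperbolic sink. The sink persists for small $\eta$ and large $R$, and represents a rigid motion.

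Reciprocal forces contribute nothing to $\sum\dot{\mathbf x}_i/m_i$ or to its moment. What remains is a force on the $b$ spot, equal to $-\eta(g_1-g_2+i\sqrt3g_0)$ to leading order. The centroid $\bar{\mathbf x}$, taken with weights $1/m_i$, lies a distance $\asymp R$ above that spot. So $\bar{\mathbf x}$ moves on a circle of radius $\Lambda R$ with angular velocity $\Omega$, where
$$\Lambda\asymp|g_0/(g_1-g_2)|,\qquad|\Omega|\asymp\eta/(\Lambda R).$$
We can make $\Lambda$ as large as we please. The swimmer then heads almost along its axis of symmetry. One of the spots near $\pm R$, the *tip*, moves on a circle of radius $\rho$, and all the others stay within $\rho-R/3$ of its center.

Near this motion we use coordinates $(\mathbf x_0,\varphi,\ell)$. Here $\ell$ is now the vector of bond deviations, and $\mathbf x_0$ and $\varphi$ are the center and the tip's phase for the rotation to which the swimmer would relax if left alone. They are given by exponentially convergent integrals along the relaxation. So $\mathbf x_0$ and $R\varphi$ are smooth functions of the positions, with derivatives bounded as $R\to\infty$. In free motion, $\dot{\mathbf x}_0=0$ and $\dot\varphi=\Omega$.

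Let $\mathbf e$ be the outward radial unit vector at the tip. At $\ell=0$, displacing the tip by $-J\mathbf e$ changes $\mathbf x_0$, to first order, by
$$J(-\lambda+i\lambda')\mathbf e,\qquad|\lambda|\le C,\quad|\lambda'|\asymp\Lambda. \tag{10}$$
Indeed, for $\eta=0$ and $R=\infty$ the relaxation conserves the weighted sum of the displacements and their moment. So $\bar{\mathbf x}$ moves by $O(J)$. The line of the displacement misses $\bar{\mathbf x}$ by $\asymp R$, so the swimmer turns by $\asymp J/R$, which swings $\mathbf x_0$ sideways by $\asymp\Lambda J$. This response is the spectral projection onto rigid motions, which is continuous at $\eta=0$. Thus (10) holds for small $\eta$.

The cell is completed by two single spots of type $b$, the *scatterers* $X_1$ and $X_2$. They lie at distances $\rho+R_1+O(1)$ from $\mathbf x_0$, in nearly perpendicular directions $\mathbf e_1,\mathbf e_2$. The distance $R_1=R+O(\log R)$ is fixed below. We call $|X_j-\mathbf x_0|-\rho-R_1$ the *offset* of $X_j$. Only the tip comes close to the scatterers, and their other interactions are absorbed into $E$.

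Let $\hat X=(X_1,X_2)/(\rho+R_1)$, and let $\mathbb B_k$ be the ball of radius $kr_0$ about $(1,i)$. Choose $r_0$ so that the angle between $\mathbf e_1$ and $\mathbf e_2$ stays in $(\pi/3,2\pi/3)$ on $\mathbb B_4$. For the moment, multiply the velocities of the scatterers by a smooth cutoff $\chi(\hat X)$, equal to $1$ on $\mathbb B_3$ and $0$ outside $\mathbb B_4$.

A *passage* of $X_j$ begins when $\varphi$ is $\pi/8$ short of the direction $\mathbf e_j$, and ends when the passage of the other scatterer begins. It lasts between $T=\pi/(4|\Omega|)$ and $7T$. At its start, let $u$ be the offset of $X_j$ and $v$ the offset of the other scatterer. The state is then $(u,v,X,\ell)$.

**Lemma 4.** *Neglect $E$. Along a subsequence $R\to\infty$, the map from one passage to the next differs by $o(1)$ in $C^1$, for bounded $u,v$ and small $\ell$, from*
$$
u^+=v+KJ(u),\quad v^+=u+\lambda J(u)+\chi D(u),\quad X_j^+=X_j+\chi D(u)\mathbf e_j,\quad\ell^+=0, \tag{11}
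$$
*with the other scatterer unmoved. Here $|K|\asymp\Lambda$, the quantities $K,\chi,\mathbf e_j$ have derivatives $O(1/R)$, and in $C^1$*
$$
J=\gamma m_a[\tilde s(u)+O(\gamma)],\qquad D=\frac{m_b}{m_a}J+\eta\gamma m_b[\tilde g(u)+O(\gamma)]. \tag{12}
$$
*The functions $\tilde s,\tilde g$ satisfy (Z). Over a passage, the first two derivatives of the flow are bounded by $R^C$.*

*Proof.* Let $p$ be the current offset of $X_j$, and put
$$\xi=(\varphi-\arg\mathbf e_j)\sqrt{\rho(\rho+R_1)/R_1}.$$
For $|\xi|\le R^{1/10}$, the law of cosines gives the distance from the tip to $X_j$ as $R_1+p+\xi^2/2+O(|\ell|)+o(1)$. For larger $|\xi|$ the force is smaller than any power of $R$.

The time per unit of $\xi$ is $\sqrt{R_1/\rho(\rho+R_1)}/|\Omega|$ to leading order, which is of order $\sqrt R$. Choose $R_1$ so that this quantity times $(R/R_1)^{1/2}e^{-\kappa(R_1-R)}$ equals $\gamma$. Pass to a subsequence on which $(R_1,qR_1)$ converges modulo $2\pi$, and let $s$ and $g$ now carry these phases.

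The force on the tip is $O(R^{-1/2})$. The bonds relax exponentially, and have had a time of order $R$ in which to do so. Hence $\ell$ and its derivatives with respect to the initial state are $O(R^{-1/2})$ during the encounter. The direction of the force and the orientation of the swimmer vary by $O(\xi/\sqrt R)$.

Take $\xi$ as the independent variable. Let $J$ and $D$ be the accumulated velocities imposed on the tip and on the scatterer. By (7) and (10), the equations converge with their first derivatives, under a Gaussian majorant in $\xi$, to
$$
\frac{dJ}{d\xi}=\gamma m_a\,s(p+\tfrac12\xi^2),\qquad\frac{dD}{d\xi}=\gamma m_b\,(s+\eta g)(p+\tfrac12\xi^2),\qquad p=u+\lambda J+\chi D.
$$
Since $p=u+O(\gamma)$, we obtain (12) with $\tilde s(u)=\int s(u+\frac12\xi^2)d\xi$, and likewise for $\tilde g$. This integration multiplies $S_c$ and $G_c$ by $\sqrt{2\pi i/k_c}$, so their independence, and with it (Z), is preserved.

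The displacement (10) changes the other offset by $KJ$. Here $K$ is $\pm\lambda'$ times the sine of the angle between $\mathbf e_1$ and $\mathbf e_2$, up to a bounded term. This gives (11).

Finally, in the coordinates $(\mathbf x_0,R\varphi,\ell,X)$ the free linearized flow is bounded, and the encounter adds coefficients whose time integral is bounded. The first derivative of the flow is thus bounded as $R\to\infty$. Variation of constants over a time $O(R)$ bounds the second. ∎

By (Z) there are zeros $u_\pm\in[0,L_0]$ of $\tilde s$ with $|\tilde s'(u_\pm)|\ge1/C$ and $\pm\tilde g(u_\pm)\ge1/C$. Let $I_\pm$ be the intervals of length $\delta$ centered on them. They are at least $1/C$ apart.

Now place $\lfloor L/L_1\rfloor^2$ cells on the periodic square, with spacing at least $L_1=C\Lambda R$. Absorb the forces between cells into $E$. In the present time units, $E$ and its Lipschitz constant are at most $\epsilon^2$, where $\epsilon=e^{-\kappa R/30}$. Each cell begins a passage at $t=0$, with $v=0$, $\ell=0$ and $\hat X=(1,i)$. Its passages begin at times $t_n$, which need not agree between cells.

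**Lemma 5.** *Assign a symbol $\omega_n=\pm$ to each passage of each cell. The cut-off system has a solution with $u_n\in I_{\omega_n}$ throughout. Suppose that a second assignment agrees with the first on all passages that begin by time $\tau$ in this solution. Then up to time $\tau$ the scatterers in the two solutions differ by $O(\log R)$, and the starting times of those passages differ by $O(T\log R)$.*

*Proof.* Replace $E$ by a given function $\zeta(t)$ whose size and Lipschitz constant are at most $\epsilon$. This decouples the cells. By the bounds on the flow, the passage map keeps the form (11). Its Lipschitz constant is at most $R^C\epsilon$ in the starting time, and at most $R^C$ in $\zeta$. The duration of a passage has Lipschitz constant at most $R^C$ in the state.

Since $\gamma\ll\delta$ and $\gamma\delta\Lambda\gg1$, the first equation of (11) can be solved for $u_n\in I_{\omega_n}$, given $u_{n+1}\in I_\pm$ and the other variables. Given any sequence $u_n\in I_{\omega_n}$, the remaining equations determine those other variables, and the first equation then returns a new sequence. This is a continuous map of the compact convex set $\prod I_{\omega_n}$ into itself, so it has a fixed point.

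Compare two solutions $y,y'$ for one cell, with forcings $\zeta,\zeta'$ and with symbols that agree for $t_n\le\tau$. Let $A_n=|u_n-u_n'|$. Let $B_n$ be the largest of the differences in $v$, $X$, $\ell$ and $R^{-C}t_n$, with $C$ large. Put
$$W_n=e^{t_n/T},\qquad\|\zeta\|_*=\sup_te^{-t/T}|\zeta(t)|,\qquad\Phi=R^C\|\zeta-\zeta'\|_*.$$
Then $B_0=0$, and (11) gives
$$
B_{n+1}\le2B_n+2A_n+\Phi W_n,\qquad
A_n\le\begin{cases}\dfrac C{\gamma\Lambda}(A_{n+1}+B_n+\Phi W_n),&t_n\le\tau,\\[2mm] CW_ne^{-\tau/T},&t_n>\tau.\end{cases}
$$
Now $e\le W_{n+1}/W_n\le e^7$, and $B_n$ grows at most linearly. Take the suprema of $A_n/W_n$ and $B_n/W_n$. Because $e>2$ and $\gamma\Lambda$ is large, this yields
$$A_n+B_n\le C(\Phi+e^{-\tau/T})W_n.$$
If $A_n+B_n$ is less than a suitable negative power of $R$, the bounds on the flow extend this estimate through the passage. Otherwise we use the fact that the cell has diameter $O(R)$. In both cases,
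$$
|y(t)-y'(t)|\le R^Ce^{t/T}\big(\|\zeta-\zeta'\|_*+e^{-\tau/T}\big). \tag{13}
$$

With $\tau=\infty$, (13) shows that $y$ is uniquely determined by $\zeta$. It also shows that $\zeta\mapsto E(y)$ is a contraction in $\|\cdot\|_*$, maximized over cells, with constant $\epsilon^2R^C$. This map preserves the admissible set of forcings, and its fixed point solves the coupled system.

For two assignments as in the statement, $\|\zeta-\zeta'\|_*\le\epsilon^2R^C(\|\zeta-\zeta'\|_*+e^{-\tau/T})$. So positions and starting times differ by at most $R^Ce^{(t-\tau)/T}$. This is less than $1$ until $O(\log R)$ passages before $\tau$. Each of those passages moves the scatterers by $O(1)$ and lasts at most $7T$. ∎

It remains to choose the symbols so that the cutoff is never active. This is where non-reciprocity is used for a second time.

*Proof of the theorem.* Consider a block of $n_1\gg1/(\delta\eta\gamma)$ revolutions on which $\chi=1$, with $n_1$ independent of $R$. The coefficients in (11) are constant over the block up to $o(1)$. Both offsets stay bounded, and $|K|\asymp\Lambda\gg|\lambda|$. Summing (11) separately over the passages of each scatterer therefore gives
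$$\max_j\Big|\sum J\Big|\le\frac C\Lambda\Big(1+\max_j\Big|\sum D\Big|\Big).$$
By (12), $X_j$ moves during the block by
$$
\eta\gamma m_bn_1\big[\langle\tilde g\rangle_j+O(\delta)\big]\mathbf e_j+o(1), \tag{14}
$$
where $\langle\tilde g\rangle_j$ is the mean of $\tilde g(u_{\omega_n})$ over the passages of $X_j$.

Reserve one revolution in every $\lceil1/\delta\rceil$, other than the first, for arbitrary *free* symbols. This changes $\langle\tilde g\rangle_j$ by $O(\delta)$. The other symbols can give $\langle\tilde g\rangle_j$ any value $\varsigma_j\in[-1/C,1/C]$, to within $O(\delta)$. Take as slow time the number of revolutions multiplied by $\eta\gamma m_b/(\rho+R_1)$. In this time, $\hat X$ can follow any solution of the control system
$$\hat X_j'=\varsigma_j\mathbf e_j,\qquad j=1,2,$$
with errors $O(\delta)$ in the averaged velocity.

This system is controllable. Write $\hat X_j=\hat x+i\hat y+e^{i\vartheta_j}$. The allowed velocities are spanned by
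$$V_1=\partial_{\hat x}+\sum_j\sin\vartheta_j\,\partial_{\vartheta_j},\qquad V_2=\partial_{\hat y}-\sum_j\cos\vartheta_j\,\partial_{\vartheta_j}.$$
Their bracket is $V_3=\sum_j\partial_{\vartheta_j}$. The brackets of $V_3$ with $V_1$ and $V_2$ are $\sum_j\cos\vartheta_j\,\partial_{\vartheta_j}$ and $\sum_j\sin\vartheta_j\,\partial_{\vartheta_j}$, which are independent since $\sin(\vartheta_2-\vartheta_1)\ne0$. The Chow–Rashevskii theorem [14] states that when brackets span the tangent space, any two points of a connected open set are joined within it by a piecewise constant control.

By compactness, there are finitely many controls, of a common duration, such that every point of the closed ball $\mathbb B_1$ is carried by one of them into $\mathbb B_{1/2}$ without leaving $\mathbb B_2$. This remains true under errors $O(\delta)$ if $\delta$ is small enough, and this requirement fixes $\delta$. The common duration corresponds to a number of revolutions of order $R$, and hence to a time $\tau_1\gg T\log R$.

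Prescribe the free symbols, give every cell the first symbol $+$, and choose the other symbols in stages. At stage $k$ we have an assignment whose solution has $\hat X(k\tau_1)\in\mathbb B_1$ in every cell. In each cell, select the appropriate control. Reassign accordingly the non-free symbols of the passages that begin after $k\tau_1$.

By Lemma 5, this alters $\hat X(k\tau_1)$ by $O(R^{-1}\log R)$ and shifts the start of the control by $o(\tau_1)$. By (14), the new solution stays in $\mathbb B_2$ until $(k+1)\tau_1$, and is then in $\mathbb B_1$. The bound on starting times in Lemma 5 shows that later stages never change the passages that were kept at stage $k$. So the assignments converge. Comparing the limit with each stage by Lemma 5 shows that its solution stays in $\mathbb B_3$ for all time. The cutoff is inactive, and Lemma 3, applied with separation $R-O(1)$, gives a bounded solution of (1).

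By time $t$, each cell has made at least $\delta t/(CT)$ free choices, once $t$ is large. Suppose that two of the resulting solutions stay uniformly within $\delta_0$ of each other on $[0,t]$. Their spots start within $O(\delta)$ of each other, and a small translation changes a spot by an amount comparable to the displacement. By continuity, corresponding spots remain within $C\delta_0+o(1)$. The closest distance between tip and scatterer in the $n$th passage is $R_1+u_n+O(\gamma)$. Since $I_+$ and $I_-$ are $1/C$ apart, the two solutions have the same symbols on all completed passages if $\delta_0$ is small.

Different free choices therefore give $\delta_0$-separated solutions. There are at least $2^{\lfloor L/L_1\rfloor^2\delta t/(CT)}$ of them, which is the bound in the theorem.

Finally, fix $R$. The spots and their spectral gaps persist under a small change in all seven parameters. The forces change by an arbitrarily small amount in $C^1$, and this change can be absorbed into $E$. So the conclusion holds on an open set. Both products of coefficients are positive there, since at $Q^*$ they are non-zero squares. ∎

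We conclude that 3WIs between two circles of waves can sustain STC with entropy proportional to area, as was proposed in [3], but that the signs of $Q_{zz}Q_{zw}$ and $Q_{ww}Q_{wz}$ do not decide whether such solutions exist. The mechanism found here depends, through (8), on $Q_{zz}Q_{ww}-Q_{zw}Q_{wz}$. This quantity compares the two types of triad, so it cannot be detected by studying either one alone. It can be arbitrarily small, and so extensive chaos occurs arbitrarily close to a gradient system.

The theorem concerns existence. We do not claim that these solutions attract, and the lower bound $h$ is extremely small. The parameters lie just below onset and close to the gradient case, and do not include those simulated in [3]. A proof that the STC seen in those simulations is an attractor remains an open problem.

---

[1] W. S. Edwards and S. Fauve, J. Fluid Mech. **278**, 123 (1994); Y. Ding and P. Umbanhowar, Phys. Rev. E **73**, 046305 (2006).

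[2] J. Porter and M. Silber, Physica D **190**, 93 (2004).

[3] A. M. Rucklidge, M. Silber and A. C. Skeldon, Phys. Rev. Lett. **108**, 074504 (2012).

[4] J. K. Castelino, D. J. Ratliff, A. M. Rucklidge, P. Subramanian and C. M. Topaz, Physica D **409**, 132475 (2020).

[5] L. Pinkney, A. M. Rucklidge and C. Beaume, arXiv:2605.25849 (2026).

[6] S. Zelik and A. Mielke, Mem. Amer. Math. Soc. **198**, no. 925 (2009).

[7] D. Turaev and S. Zelik, Discrete Contin. Dyn. Syst. **28**, 1713 (2010).

[8] D. J. B. Lloyd and B. Sandstede, Nonlinearity **22**, 485 (2009).

[9] S.-I. Ei, J. Dyn. Differ. Equ. **14**, 85 (2002); J. D. Wright, J. Dyn. Differ. Equ. **21**, 315 (2009).

[10] N. N. Rosanov, S. V. Fedorov and A. N. Shatsev, Phys. Rev. Lett. **95**, 053903 (2005).

[11] S. Aubry and G. Abramovici, Physica D **43**, 199 (1990).

[12] C. Bonatti and L. J. Díaz, Ann. of Math. **143**, 357 (1996).

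[13] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Chaps. 6 and 9.

[14] R. Montgomery, *A Tour of Subriemannian Geometries, Their Geodesics and Applications* (AMS, 2002), Chap. 2.
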